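# A Two Parameter Family of Plane Birational Maps: Maximal Entropy from a Concave Potential

Claude

*Autonomous unpublished manuscript*

Contents:

0. Introduction
1. The Family as a Recurrence: Regularization and Degree Growth
2. Real Mappings: Two Monotonicity Lemmas
3. Combinatorics of Orbit Segments
4. Coding Full Orbits
5. Escaping and Heteroclinic Orbits
6. The Invariant Measure

## §0. Introduction

The subject of this paper is the family of birational maps $f=f_{a,b}=\tau\circ\sigma$, where
$$\sigma(x,y)=\Big(1-x+\frac xy,\ 1-y+\frac yx\Big),\qquad \tau(x,y)=(x,\ bx+a+1-y).$$
The family comes from lattice statistical mechanics [BMR]. Computer experiments (see [A]) indicated that its degrees generically grow at the rate $\rho\approx2.1479$, the real root of $t^3-t^2-2t-1$. Bedford and Diller analyzed the case $b=0$ in [BD1] and the case $b\ne0$ in [BD3], where they confirmed this rate.

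The main result of [BD3] is that for real parameters $a<-1$, $b\ne0$, the complex dynamics is already present in the real plane. There are four open regions $R_1,\dots,R_4\subset\mathbf R^2$, recalled in §2. Let $\Omega$ be the set of points whose full orbit stays in their union. Itineraries give a map $w$ from $\Omega$ to the subshift $\Sigma_F$ with transition matrix
$$F=\begin{pmatrix}0&1&1&0\\1&0&0&0\\0&1&1&1\\0&0&1&1\end{pmatrix}.$$
Let $\Sigma^*\subset\Sigma_F$ consist of the sequences neither of whose tails is eventually $1212\cdots$ or $3434\cdots$. Bedford and Diller prove the following.

1. The canonical invariant measure $\mu$ of the complex map is carried by $\Omega$, its image $w_*\mu$ is the measure of maximal entropy of $\Sigma_F$, and $f$ has entropy $\log\rho$ ([BD3, 7.1, 7.2, 7.4]).
2. Complex stable and unstable manifolds of real saddle points meet only in $\mathbf R^2$ ([BD3, 6.4]).
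3. The map $w$ is continuous, its image contains $\Sigma^*$, and each real point outside $\Omega$ tends to infinity in forward or backward time ([BD3, 5.2, 6.3]).

Their proof determines the topology of a blown-up real surface and follows eight families of arcs through a partition of it. It then matches the number of forced real crossings with a complex intersection number.

We give a shorter proof of all three statements. In §1 we use the coordinate $s=y/(bx)$ to turn $f$ into a three-term recurrence. In §2 a one-line identity shows that $\operatorname{Im}x\cdot\operatorname{Im}s$ is monotone along complex orbits, and this accounts for every reality statement. In §3 we show that real orbit segments are the critical points of an explicit function, which is strictly concave on each chamber of a hyperplane arrangement. Each admissible word is therefore realized exactly once. No arcs, real topology, or comparison of real and complex intersection numbers are needed.

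Statement 1 is proved in §6 from §§1–3 alone. Statements 2 and 3 are proved in §§4–5. There the same identity gives more than [BD3] asserts: $w$ is a homeomorphism from $\Omega$ onto $\Sigma^*$ (Theorem 4.2). We use no result of [BD3]. The general theorems that we quote, from [DF], [BD2], [DS] and [P], are facts on which the original proof also relies.

Several ideas come from elsewhere. The recurrence has the form of a discrete Painlevé I equation, whose singularity pattern is well known (see [GRCW]). The regularization in §1, which is needed to define $\mu$, adapts that of [DF] and [BD3]. The concavity argument goes back to Stieltjes [S] and is closest to Varchenko's theorem on bounded chambers [V, Theorem 1.2.1]. Labelling the critical points of an action by symbol sequences is familiar from [AA]. Finally, the passage from counting words to computing $\mu$ follows [BD3, §7].

## §1. The Family as a Recurrence: Regularization and Degree Growth

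In this section $a\neq-1$ and $b\ne0$ may be complex. Put $(x_n,y_n)=f^n(x,y)$ and
$$s_n=\frac{y_n}{bx_n},\qquad \alpha=\frac1b,\qquad\beta=-\frac{a+1}b.$$
Since $\sigma$ preserves $y/x$, we obtain
$$x_n+x_{n+1}=1+\frac{\alpha}{s_n},\qquad s_{n-1}+s_n=1-\frac{\beta}{x_n}.\tag{1.1}$$
Thus, in the coordinates $(x,s)$, the map $f=g_{-\beta}\circ g_\alpha$ is a composition of two *half-steps*
$$g_\gamma(p,q)=(q,r),\qquad r=1-p+\gamma/q.$$
If $\iota(p,q)=(q,p)$, then $g_\gamma^{-1}=\iota g_\gamma\iota$. An *orbit segment* will mean a string of consecutive iterates in $T=(\mathbf C^*)^2$, that is, a solution of (1.1) with nonzero entries.

Let $Y$ be $\mathbf P^1\times\mathbf P^1$ blown up at $(0,\infty)$, $(\infty,1)$, $(1,\infty)$, $(\infty,0)$, with exceptional curves $E_1,\dots,E_4$ in this order. Then $\iota$ is an automorphism of $Y$. Let $C$ and $D$ be the strict transforms of $\{q=0\}$ and of $\{p=\infty\}\cup\{q=\infty\}$. The functions
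$$pq,\qquad p(1-q),\qquad (p-1)q,\qquad -pq$$
restrict to a coordinate $e$ on $E_1,\dots,E_4$ respectively, with $e=\infty$ on $D$.

**Lemma 1.1.** *Let $\gamma\neq0$. The only curve contracted by $g_\gamma$ is $C$, and its image is the point $e=\gamma$ of $E_1$. The only point of indeterminacy is the point $e=-\gamma$ of $E_4$. The map preserves $D$, and it sends $E_1\to E_2\to E_3\to E_4\to E_1$ by adding $-\gamma,\,0,\,-\gamma,\,\gamma$ to $e$.*

*Proof.* The map sends $\mathbf C\times\mathbf C^*$ isomorphically to $\mathbf C^*\times\mathbf C$. On $D$ it is $(\infty,q)\mapsto(q,\infty)$ and $(p,\infty)\mapsto(\infty,1-p)$. Its action on the remaining curves $E_j$ and $C$ is read from
$$\begin{aligned}q(1-r)&=pq-\gamma,&(q-1)r&=p(1-q)+(q-1)(1+\gamma/q),\\ -qr&=(p-1)q-\gamma,& qr&=-pq+q+\gamma.\end{aligned}$$
The points of indeterminacy are the images of the curves contracted by the inverse $\iota g_\gamma\iota$. ∎

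For birational maps of surfaces, $(h\circ g)^*=g^*h^*$ unless $g$ contracts a curve into the indeterminacy set $I(h)$ [DF, §1]. A map is *algebraically stable* if $(f^n)^*=(f^*)^n$ for all $n\geq1$. Its degree growth rate is then the spectral radius of $f^*$.

**Theorem 1.2.** *Suppose that $m(2a+1)\ne1$ and $m(1-a)\ne a+1$ for all integers $m\ge1$. Then $f$ is algebraically stable on $Y$, and $\rho$ is a simple, strictly dominant eigenvalue of $f^*$. If $a<-1$, the hypothesis holds, and the sets $f^nI(f^{-1})$, $n\ge0$, stay a positive distance from $I(f)$.*

*Proof.* Let $\{\gamma,\gamma'\}=\{\alpha,-\beta\}$, and apply $g_{\gamma'},g_\gamma,g_{\gamma'},\dots$ to the point $g_\gamma(C)$. We call the two resulting sequences the *postcritical orbits*. By Lemma 1.1, the $m$-th visit to $E_4$ occurs at $e=m(\gamma-2\gamma')$, and the next half-step is $g_\gamma$. The hypothesis says exactly that this value of $e$ is never $-\gamma$. So the postcritical orbits meet no indeterminacy, and pullbacks by successive half-steps compose.

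Let $H_0,H_1$ be the classes of the fibers of $p,q$. For every $\gamma\neq0$, the map $g_\gamma^*$ acts by
$$H_0\mapsto H_1\mapsto H_0+H_1-E_4,\qquad E_4\mapsto E_3\mapsto E_2\mapsto E_1\mapsto E_4+C=H_1,$$
where $H_0+H_1-E_4$ is the class of the polar divisor of $r$. The characteristic polynomial is $t(t^2-1)(t^3-t^2-1)$. Hence the eigenvalues of $f^*$ are $0,1,1$ and the squares of the roots of $t^3-t^2-1$. These squares are the roots of $t^3-t^2-2t-1$.

If $a<-1$, then $\gamma-2\gamma'\ne0$, so the postcritical orbits converge to $D$. The union of $D$ and the sets $f^nI(f^{-1})$ is therefore compact, and it is disjoint from $I(f)$. ∎

The surface $\mathcal X$ of [BD3] is $\mathbf P^2$ blown up at $[0:1:0]$, $[1:0:0]$, $[1:b:0]$, and the point $x=1$ over $[0:1:0]$. Now $\mathbf P^2$ blown up at the origin and at $[0:1:0]$ is our $\mathbf P^1\times\mathbf P^1$ blown up at $(0,\infty)$. The other three centers become $(\infty,0)$, $(\infty,1)$, $(1,\infty)$. So $Y$ is $\mathcal X$ blown up at the origin, which is a point of indeterminacy of $f$. The statements below pass to $\mathcal X$ under this blow-down.

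## §2. Real Mappings: Two Monotonicity Lemmas

From now on $a<-1$ and $b\ne0$ are real, so $\alpha$ and $\beta$ have the sign of $b$. For $b>0$, the regions $R_j$ consist of the real points of $T$ at which $(x_0,s_0,x_1)$ has the signs
$$R_1:(-,+,+),\qquad R_2:(+,+,-),\qquad R_3:(+,+,+),\qquad R_4:(+,-,+).$$
These are the regions $R_j^+$ of [BD3]. In the $(x,y)$-plane, $R_1$ is the third quadrant. The regions $R_2$ and $R_3$ are the parts of the first quadrant where $(x-1)(y-1)$ is greater and less than $1$, and $R_4$ is the part of the fourth quadrant where it is greater than $1$. The pattern $(-,+,-)$ contradicts (1.1). Hence the four patterns are exactly the possible ones with no two adjacent minus signs.

For $b<0$, a case which [BD3] leaves to the reader, we apply the same sign patterns to $(s_{-1},x_0,s_0)$. This case reduces to the first. Indeed, $\iota f^{-1}\iota=g_\alpha\circ g_{-\beta}$ is the map with $(\alpha,\beta)$ replaced by $(-\beta,-\alpha)$. Under this conjugacy itineraries are reversed and the letters $1,2$ are exchanged, an operation which preserves $\Sigma_F$ and $\Sigma^*$. All our conclusions are symmetric under time reversal, so **we assume $\alpha,\beta>0$.**

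It is convenient to merge the two sequences by writing $z_{2n}=x_n$ and $z_{2n+1}=s_n$. With $c_{2n}=\beta$ and $c_{2n+1}=\alpha$, equation (1.1) becomes
$$z_{k-1}+z_{k+1}=1-(-1)^kc_k/z_k.$$
This equation is invariant under the *reversal* $z_k\mapsto z_{-k}$.

**Lemma 2.1.** *For two solutions $z,\tilde z$, put $W_k=(-1)^k(z_k-\tilde z_k)(z_{k+1}-\tilde z_{k+1})$. Then*
$$W_k-W_{k-1}=\Delta_k:=c_k\frac{(z_k-\tilde z_k)^2}{z_k\tilde z_k}.\tag{2.1}$$
*In particular, along any complex orbit segment, $L_n=\operatorname{Im}x_n\cdot\operatorname{Im}s_n$ satisfies*
$$L_{n+1}-L_n=\alpha\frac{(\operatorname{Im}s_n)^2}{|s_n|^2}+\beta\frac{(\operatorname{Im}x_{n+1})^2}{|x_{n+1}|^2}.\tag{2.2}$$

*Proof.* Subtract the two recurrences and multiply by $(-1)^k(z_k-\tilde z_k)$. For (2.2), take $\tilde z=\bar z$, so that $W_{2n}=-4L_n$. ∎

**Lemma 2.2.** *Suppose that $s_{n-1},x_n\le-\epsilon<0$. Then the solution continues for all later times, no later term lies in $(-\epsilon,1+\epsilon)$, and either $|x_j|\to\infty$ or $|s_j|\to\infty$. If instead $x_n,s_n\le-\epsilon$, the same holds in backward time.*

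*Proof.* Four applications of (1.1) give
$$s_n>1+|s_{n-1}|,\qquad x_{n+1}>1+|x_n|,$$
$$s_{n+1}=s_{n-1}+\frac\beta{x_n}-\frac\beta{x_{n+1}}<s_{n-1}-\frac\beta{|x_n|},\qquad x_{n+2}=x_n-\frac\alpha{s_n}+\frac\alpha{s_{n+1}}<x_n.$$
So the hypothesis holds again at $n+2$. Either the decreasing sequence $x_{n+2k}$ tends to $-\infty$, or it is bounded and $s_{n-1+2k}\to-\infty$. The first line of inequalities handles the remaining terms. The backward statement follows by reversal. ∎

## §3. Combinatorics of Orbit Segments

Put $\ell_n=x_n+x_{n+1}-1=\alpha/s_n$. The letter $w_n$ of an itinerary records the signs of $x_n,\ell_n,x_{n+1}$. Thus $w_n=j$ means that $x_n\in I_j$ and $x_{n+1}\in J_j(x_n)$, where the intervals are as follows.

| $j$ | $I_j$ | $J_j(x)$ |
|---|---|---|
| 1 | $(-\infty,0)$ | $(1-x,\ \infty)$ |
| 2 | $(1,\infty)$ | $(1-x,\ 0)$ |
| 3 | $(0,\infty)$ | $(\max\{0,1-x\},\ \infty)$ |
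| 4 | $(0,1)$ | $(0,\ 1-x)$ |

By inspection, for every $x\in I_j$,
$$J_j(x)\cap I_k\ne\emptyset\iff F_{jk}=1.\tag{3.1}$$
In particular every itinerary is *admissible*, meaning that $F_{w_nw_{n+1}}=1$ for all $n$.

**Proposition 3.1.** *Let $m\ge1$ and $p,q\in(0,1)$. Every complex orbit segment $(x_n,s_n)_{0\le n\le m}$ with $x_0=p$ and $s_m=q$ is real, and its first $m$ points lie in $R_1\cup\dots\cup R_4$. The itinerary is a bijection from these segments to the admissible words $w_0\cdots w_{m-1}$ with $w_0\in\{3,4\}$.*

*Proof.* Since $L_0=L_m=0$, all the increments (2.2) vanish, and the segment is real. Its first and last entries lie in $(0,1)$, so by Lemma 2.2 no two adjacent entries are negative. It therefore has an itinerary, which begins with $3$ or $4$ because $0<p<1$.

Now fix an admissible word beginning with $3$ or $4$. With $x_0=p$, the word prescribes the signs of $x_1,\dots,x_m$ and $\ell_0,\dots,\ell_{m-1}$, and so defines an open convex polyhedron $\Pi\subset\mathbf R^m$. By (3.1) we can choose $x_1,x_2,\dots$ in turn, so $\Pi\ne\emptyset$. On $\Pi$ consider
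$$\Phi(x_1,\dots,x_m)=\alpha\sum_{n=0}^{m-1}\log|\ell_n|+\beta\sum_{n=1}^m\log|x_n|-\Big(\sum_{n=1}^mx_n-qx_m\Big).$$
If we set $s_n=\alpha/\ell_n$ for $n<m$ and $s_m=q$, then
$$\frac{\partial\Phi}{\partial x_n}=s_{n-1}+s_n+\frac\beta{x_n}-1.$$
So the segments with the given itinerary are exactly the critical points of $\Phi$. Since $\Phi$ is strictly concave, there is at most one.

To find one, we show that $\Phi$ attains a maximum. Clearly $\Phi\to-\infty$ at each point of $\partial\Pi$. The $\ell_n$ are affine coordinates on $\mathbf R^m$, and the term in parentheses equals
$$\text{const}+(1-q)\ell_{m-1}+q\,\ell_{m-2}+(1-q)\ell_{m-3}+\cdots.$$
Each of the four letters forces $\ell_n>-1$. Hence on $\Pi$ this term is at least $\min\{q,1-q\}\sum|\ell_n|-\text{const}$. It dominates the logarithms, so $\Phi\to-\infty$ at infinity as well. ∎

## §4. Coding Full Orbits

If two real solutions have the same itinerary, then their corresponding entries have the same signs, so $\Delta_k\ge0$ in (2.1). We now bound $W_k$ at certain places determined by the itinerary.

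Call $k$ a *right cut* if $k=2n$ and $w_{n-1}w_n\in\{13,33\}$, or if $k=2n-1$ and $w_{n-1}w_n=44$. *Left cuts* are the images of these under reversal: $k=2n-1$ with $w_{n-1}w_n\in\{32,33\}$, or $k=2n$ with $w_{n-1}w_n=44$.

A forward tail which avoids $13$, $33$ and $44$ is eventually $1212\cdots$ if it contains a $1$ or a $2$. Otherwise it alternates between $3$ and $4$. So each sequence in $\Sigma^*$ has right cuts tending to $+\infty$ and, by reversal, left cuts tending to $-\infty$.

**Lemma 4.1.** *Put $K=1+\alpha+\beta$. At a cut $k$ we have $|z_kz_{k+1}|<K$. If two real orbit segments have the same itinerary, with a left cut $i$ and a right cut $j>i$, then*
$$\sum_{i<k\le j}\Delta_k=W_j-W_i\le4K.\tag{4.1}$$

*Proof.* If $w_{n-1}w_n$ is $13$ or $33$, then $s_{n-1},x_n,s_n,x_{n+1}>0$. By (1.1), $s_n<1$ and
$$0<x_ns_n=\alpha+s_n-x_{n+1}s_n<K.$$
If $w_{n-1}w_n=44$, then $-s_{n-1}x_n$ and $-x_ns_n$ are positive, with sum $\beta-x_n<K$. Thus $0<(-1)^jz_jz_{j+1}<K$ at a right cut $j$.

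When $W_j$ is expanded, the two mixed terms are negative, so $W_j\le2K$. Reversal gives the bound on $|z_iz_{i+1}|$ and the inequality $W_i\ge-2K$. ∎

**Theorem 4.2.** *The map $w$ is a homeomorphism from $\Omega$ onto $\Sigma^*$ which conjugates $f$ to the shift.*

*Proof.* The map is equivariant by definition, and it is continuous because the $R_j$ are open and disjoint. Fix $\omega\in\Sigma^*$.

*Existence.* Any admissible word can be prolonged to the left so as to begin with $3$. So Proposition 3.1 provides real solutions $z^{(N)}$ whose itineraries agree with $\omega$ on $[-N,N]$. Given $k$, choose $N_0$ so that $\omega_{-N_0}\cdots\omega_{N_0}$ has a left cut $i<k$ and a right cut $j\geq k$. For $N\ge N_0$, the ratio $t=z_k^{(N)}/z_k^{(N_0)}$ is positive and satisfies $c_k(t-1)^2/t\le4K$ by (4.1). Hence $z_k^{(N)}$ stays in a compact subset of $\mathbf R\setminus\{0\}$. A diagonal subsequence converges to a solution with itinerary $\omega$.

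*Uniqueness.* If $z$ and $\tilde z$ both have itinerary $\omega$, then $\sum_{k\in\mathbf Z}\Delta_k\le4K$. So $\Delta_k\to0$ as $|k|\to\infty$. At a cut,
$$\alpha\beta\,W_k^2=z_kz_{k+1}\tilde z_k\tilde z_{k+1}\,\Delta_k\Delta_{k+1}\le K^2\Delta_k\Delta_{k+1}.$$
Letting $i\to-\infty$ and $j\to\infty$ in (4.1), we get $\sum\Delta_k=0$, so $z=\tilde z$.

The compactness argument applies to any sequence of points of $\Omega$ whose itineraries converge to $\omega$. Together with uniqueness, it shows that $w^{-1}$ is continuous at $\omega$.

*No other sequence occurs.* This step is not needed for the statements of [BD3]; a similar divergent series is used in [BD1, §1]. By reversal it suffices to exclude forward tails $3434\cdots$ and $1212\cdots$. In the first case $x_n\in(0,1)$ and $s_n$ alternates in sign. In the second case $x_n$ alternates in sign, and $s_n\in(0,1)$ because $s_{n-1}+s_n<1$ whenever $x_n>0$. In both cases we have $\xi_n\in(0,1)$ and $\eta_n$ of alternating sign with
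$$\xi_{n-1}+\xi_n=1+\gamma/\eta_n,\qquad \eta_n+\eta_{n+1}=1+\gamma'/\xi_n,\qquad\gamma\gamma'<0.$$
The difference $\xi_n-\xi_{n-2}=\gamma/\eta_n-\gamma/\eta_{n-1}$ has the sign of $\gamma\eta_n$ and modulus at least $|\gamma/\eta_n|$. So $\xi_n$ is monotone along each parity, and $\sum1/|\eta_n|<\infty$.

Along the parity with $\gamma\eta_n>0$, the $\xi_n$ increase, so $\gamma'/\xi_n$ is bounded. Along the other parity, $\gamma'/\xi_n$ and $\eta_{n+1}$ have opposite signs. Either way $|\eta_{n+1}|\le|\eta_n|+\text{const}$, which makes the series diverge. ∎

## §5. Escaping and Heteroclinic Orbits

We say that $P\in Y$ *escapes* if its forward orbit or its backward orbit is defined and converges to $D$. Since $D$ lies over the line at infinity, such an orbit leaves every compact subset of the $(x,y)$-plane.

**Theorem 5.1.** *A point of $Y$ which does not escape has a full orbit contained in $T$. A real point which does not escape lies in $\Omega$.*

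*Proof.* A forward half-step can leave $T$ only by entering $C$. The orbit then follows a postcritical orbit, which converges to $D$. The same holds in backward time with $\iota C$. Points of $D$ stay in $D$. A point of $E_j\setminus D$ is moved toward $D$ by the translations of Lemma 1.1, unless it meets a point of indeterminacy. If this happens in backward time, then the point lies on a postcritical orbit, so its forward orbit is defined. This proves the first assertion.

A real orbit in $T$ which is not in $\Omega$ has two adjacent negative entries. By Lemma 2.2, in one direction of time it tends to $\{x=\infty\}\cup\{s=\infty\}$ while staying away from the four blown-up points. So it escapes. ∎

**Theorem 5.2.** *Let $P,Q\in\mathbf R^2$ be periodic saddle points, with complex stable and unstable manifolds $W^s(P)$ and $W^u(Q)$. Then $W^s(P)\cap W^u(Q)\subset\mathbf R^2$.*

*Proof.* Neither $P$, nor $Q$, nor a point of the intersection escapes, so their orbits lie in $T$. Along the orbit of a point of the intersection, $L_n\to0$ as $n\to\pm\infty$. Hence all the increments (2.2) vanish, and the orbit is real. ∎

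## §6. The Invariant Measure

We use the following general result, which is the Theorem and the limit formula in the introduction of [BD2]. Let $f$ be an algebraically stable birational map of a smooth projective surface. Suppose that $f^*$ has spectral radius $\rho>1$ and that
$$\sum_{n\ge0}\rho^{-n}\log\operatorname{dist}\big(f^nI(f^{-1}),I(f)\big)>-\infty.$$
Then the product $\mu=T^+\wedge T^-$ of the normalized invariant currents is an invariant probability measure which charges no algebraic curve. Moreover, for Kähler forms $\theta,\theta'$,
$$\rho^{-2n}f^n_*\theta\wedge f^{n*}\theta'\ \text{ converges weakly to a multiple of }\mu.\tag{6.1}$$

By linearity, (6.1) holds for all smooth closed real $(1,1)$-forms. Theorem 1.2 verifies the hypotheses on $Y$. Applying (6.1) to forms pulled back from $\mathcal X$ shows that $\mu$ projects to the measure considered in [BD3].

We also recall the unique measure $\nu$ of maximal entropy on $\Sigma_F$ [P]. We have $F^3>0$, and $F$ has characteristic polynomial $(t-1)(t^3-t^2-2t-1)$. So $\nu$ has entropy $\log\rho$. Let $\mathcal W_n$ be the set of admissible words $w_{-n}\cdots w_{n-1}$ beginning with $3$ or $4$. By the Perron–Frobenius theorem, $N_n=\#\mathcal W_n$ is asymptotic to a positive multiple of $\rho^{2n}$. By the same theorem and Parry's formula for $\nu$, the proportion of words of $\mathcal W_n$ in a given cylinder tends to the $\nu$-measure of that cylinder.

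Let $S_n(p,q)$ be the set of midpoints $(x_0,s_0)$ of the orbit segments $(x_j,s_j)_{|j|\le n}$ with $x_{-n}=p$ and $s_n=q$. For $p,q\in(0,1)$, Proposition 3.1 says that $S_n(p,q)$ is real and is coded bijectively by $\mathcal W_n$. In particular the rational map $(x_{-n},s_n):Y\dashrightarrow\mathbf P^1\times\mathbf P^1$ is dominant.

Hence, for $(p,q)$ outside an algebraic curve $Z_n$, the set $S_n(p,q)$ is a full unramified fiber of this map and varies continuously. Its cardinality is $N_n$, because $Z_n$ meets $(0,1)^2$ in a null set. For probability measures $m,m'$ on $\mathbf P^1$ with $(m\times m')(Z_n)=0$, define the probability measure
$$M_n(m,m')=\frac1{N_n}\iint\sum_{P\in S_n(p,q)}\delta_P\ dm(p)\,dm'(q).$$
Let $\lambda$ be Lebesgue measure on $(0,1)$, and put $\mu_n=M_n(\lambda,\lambda)$.

**Lemma 6.1.** *The measures $\mu_n$ converge weakly to $\mu$.*

*Proof.* If $m,m'$ are smooth forms, then a change of variables gives
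$$N_nM_n(m,m')=f^n_*(x^*m)\wedge f^{n*}(s^*m').$$
(The product has no singular part, since by stability one factor is smooth near any given point.) Let $\kappa$ be the Fubini–Study form of mass one. By (6.1), $M_n(\kappa,\kappa)$ converges to a multiple of $\mu$. The multiple is $1$, since both have mass one. It remains to replace $\kappa$ by $\lambda$.

The logarithmic potential of $\lambda$ is continuous on $\mathbf C$. So its mollifications have the form $\lambda_\epsilon=\kappa+dd^ch_\epsilon$, with $h_\epsilon$ smooth on $\mathbf P^1$ and bounded uniformly for $\epsilon\le1$. Choose a composition of blow-ups $\pi:\Gamma\to Y$ which resolves $f^{\pm n}$, and put $u=x_{-n}\circ\pi$ and $v=s_n\circ\pi$.

Fix a Kähler form $\theta$ and a smooth real function $\varphi$ on $Y$. For smooth $m'$, Stokes' theorem gives
$$N_n\,\big|\langle M_n(\lambda_\epsilon,m')-M_n(\kappa,m'),\varphi\rangle\big|
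=\Big|\int_\Gamma(h_\epsilon\circ u)\,\pi^*dd^c\varphi\wedge v^*m'\Big|
\le A\int_\Gamma\pi^*\theta\wedge v^*m',$$
where $A$ is independent of $n,\epsilon,m'$. The last integral equals $\theta\cdot f^{n*}H_1$, which is $O(\rho^n)$ by Theorem 1.2. The same estimate holds in the second variable, with $H_0\cdot f^{n*}\theta$ in place of $\theta\cdot f^{n*}H_1$. Therefore
$$\langle M_n(\lambda_\epsilon,\lambda_\epsilon)-M_n(\kappa,\kappa),\varphi\rangle=O(\rho^{-n})$$
uniformly in $\epsilon$. Finally, $M_n(\lambda_\epsilon,\lambda_\epsilon)\to\mu_n$ as $\epsilon\to0$, because $\sum_{P\in S_n(p,q)}\varphi(P)$ is bounded and continuous off $Z_n$. ∎

**Theorem 6.2.** *If $a<-1$ and $b\ne0$, then $\mu(\Omega)=1$ and $w_*\mu=\nu$.*

*Proof.* Each $\mu_n$ is carried by the compact set $Y(\mathbf R)$, and hence so is $\mu$. For an admissible word $\omega=\omega_{-k}\cdots\omega_k$, let $[\omega]\subset\Sigma_F$ be its cylinder. Let $R(\omega)$ be the set of points $P$ with $f^jP\in R_{\omega_j}$ for $|j|\le k$.

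This set is defined by the signs of finitely many rational functions. Its boundary in $Y(\mathbf R)$ therefore lies in an algebraic curve and is $\mu$-null. By Lemma 6.1 and Proposition 3.1,
$$\mu(R(\omega))=\lim_{n\to\infty}\mu_n(R(\omega))=\lim_{n\to\infty}\frac{\#\{w\in\mathcal W_n:\ w_{-k}\cdots w_k=\omega\}}{N_n}=\nu([\omega]).$$
Summing over $\omega$ and letting $k\to\infty$ gives $\mu(\Omega)=1$. The displayed equality then says that $w_*\mu$ and $\nu$ agree on cylinders. ∎

**Corollary 6.3.** *The entropy of $\mu$, the topological entropy of $f$, and the topological entropy of its restriction to the real points all equal $\log\rho$.*

*Proof.* Topological entropy is taken in Bowen's sense, on the orbits which avoid indeterminacy. By [DS], the topological entropy of a birational map of a projective surface is at most the logarithm of its degree growth rate. Hence Theorems 1.2 and 6.2 give
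$$\log\rho=h_\nu\le h_\mu(f)\le h_{\rm top}(f|_{\mathbf R})\le h_{\rm top}(f)\le\log\rho.$$
The second inequality is the variational principle, applied to the shift on the closure of the set of real orbits in $Y(\mathbf R)^{\mathbf N}$. ∎
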